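\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bnull}{{\mathbf 0}}

\begin{document}

\title[Integrality of multivariate mirror maps]{A short proof of the
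integrality of Taylor coefficients of multivariate mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Krattenthaler and
Rivoal that the mirror-type maps $\exp(G(\bz)/F(\bz))$ attached to products
of multinomial coefficients have integer Taylor coefficients. The proof makes
no use of Dwork's formal congruences. They are replaced by a single induction,
in which removing the last base-$p$ digit turns a skew-symmetric Lipschitz
function into $p$ times another one. All primes and all numbers of variables
are treated alike, and the integrality of certain roots of these maps follows
at the same time. We also give a separate short proof of the multivariate
theorem on formal congruences of the same authors.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The arithmetic study of the series $\exp(G/F)$, where $F$ and $G+F\log z$
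solve a hypergeometric differential equation, goes back to Dwork
\cite{dworkihes,dwork}. Such series reappeared in mirror symmetry as
{\it canonical coordinates}, with {\it mirror maps} as their inverses, and
their coefficients were observed to be integers; see \cite{batstrat}. In one
variable, this was proved with Dwork's tools, in growing generality, by Lian
and Yau \cite{lianyau}, Zudilin \cite{zud}, Krattenthaler and Rivoal
\cite{kr}, Delaygue \cite{dela1}, and Delaygue, Rivoal and Roques \cite{drr}.

In several variables, the first general result is due to Krattenthaler and
Rivoal \cite[Theorem~2]{krmulti}. Delaygue \cite{dela2} extended it to a
criterion for factorial ratios by elaborating their method. Other methods
apply to other classes of examples: Dwork crystals to certain highly symmetric
one-parameter families \cite{bv}, homological mirror symmetry to
Greene--Plesser mirrors \cite{ghhps}, and elementary congruences to systems
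with $F=1$ \cite{as}. An overview can be found in \cite{bs}. To our
knowledge, every proof of the theorem of Krattenthaler and Rivoal in its full
generality has so far passed through Dwork's formal congruences. The purpose
of this paper is to prove it directly. It is stated as
Theorem~\ref{theo:main} below.

\subsection{Formal congruences, and how to avoid them}\label{ssec:formal}

The proof in \cite{krmulti} has five stages, labelled there as follows:
\begin{enumerate}
\item[(D1)] one fixes a prime $p$;
\item[(D2)] the Dieudonn\'e--Dwork lemma removes the exponential;
\item[(D3)] an analysis of base-$p$ expansions simplifies the harmonic numbers
that occur;
\item[(D4)] the resulting sum is decomposed into sums over boxes of side
lengths $1,p,p^2,\dots$;
\item[(D5)] each box is estimated by a theorem on formal congruences, which is
proved by a double induction and whose hypotheses must then be verified.
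\end{enumerate}

We keep (D1) and (D2), and we read off (D3) from an explicit product formula.
Stages (D4) and (D5) are dropped. In their place we observe that the sum to
be estimated belongs to a family of sums, indexed by skew-symmetric Lipschitz
functions, which is stable under removal of one base-$p$ digit. The whole
family can therefore be handled by induction on the degree. This is
Lemma~\ref{lem:key}, which we believe to be new.

Several of the ideas involved have earlier sources. Congruences for the
quotient of the coefficients of index $n$ and $\fl{n/p}$ are due to Dwork
\cite{dworkihes}, and skew-symmetry plays a role in his proof of the formal
congruences \cite{dwork}. Wang \cite{wang}, building on work of Asakura
\cite{asakura}, uses Lipschitz functions to obtain congruences of Dwork's type
for further series. That a digit-removing operator gains a factor $p$ on a
suitable submodule is a guiding principle in the work of Beukers and Vlasenko
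on the Cartier operator \cite{bv}. Finally, Pineda Montoya \cite{pineda}
derives supercongruences for a subfamily of our series from a one-digit
recursion built on the quotients \eqref{eq:R} below; there, the integrality
of the canonical coordinates is an input, taken from \cite{dela2}.

The theorem on formal congruences of \cite{krmulti} is of independent
interest. Although we do not need it, we include a short proof, so that both
theorems of that paper are covered. Let $\N=\{0,1,2,\dots\}$. Bold letters
denote vectors with $d$ components. Inequalities, congruences and integer
parts of vectors are taken componentwise. We put
$\bm\cdot\bn=\sum_i m_in_i$ and $|\bm|=\sum_i m_i$, and, for a given prime~$p$,
$$
D_s=\{0,1,\dots,p^s-1\}^d.
$$

\begin{theo}[{\cite[Theorem~1]{krmulti}}]\label{theo:formal}
Suppose that $A,g:\N^d\to\Z_p\setminus\{0\}$ satisfy:
\begin{enumerate}
\item[$(i)$] $A(\bnull)$ is a unit of $\Z_p$;
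\item[$(ii)$] $A(\bn)\in g(\bn)\Z_p$ for all $\bn\in\N^d$;
\item[$(iii)$] for all $s\ge0$, $\bv\in D_1$, $\bu\in D_s$ and $\bn\in\N^d$,
$$
\frac{A(\bv+p\bu+p^{s+1}\bn)}{A(\bv+p\bu)}-\frac{A(\bu+p^s\bn)}{A(\bu)}
\in p^{s+1}\frac{g(\bn)}{g(\bv+p\bu)}\,\Z_p .
$$
\end{enumerate}
Put $A(\bn)=0$ for $\bn\in\Z^d\setminus\N^d$. Then, for all $s\ge0$,
$\ba\in D_1$, $\bm\in\N^d$ and $\bK\in\Z^d$,
\begin{equation}\label{eq:formal}
\sum_{\bk\in p^s\bm+D_s}
\big(A(\ba+p\bk)A(\bK-\bk)-A(\ba+p(\bK-\bk))A(\bk)\big)
\in p^{s+1}g(\bm)\Z_p .
\end{equation}
\end{theo}

The proof is in Section~\ref{sec:formal}, on which nothing else in the paper
depends.

\subsection{The integrality theorem}

We write $\bz^\bm=z_1^{m_1}\cdots z_d^{m_d}$, while $\bz^n$ stands for
$(z_1^n,\dots,z_d^n)$ when $n$ is an integer. For $\bP,\bm\in\N^d$, consider
the multinomial coefficient
$$
B(\bP,\bm)=\frac{(\bP\cdot\bm)!}{\prod_{i=1}^d m_i!^{P_i}} .
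$$
If $\bnull\le\bL\le\bP$, then $B(\bL,\bm)$ divides $B(\bP,\bm)$, the quotient
being $\binom{\bP\cdot\bm}{\bL\cdot\bm}B(\bP-\bL,\bm)$. Given
$\bN^{(1)},\dots,\bN^{(k)},\bL\in\N^d$, put
$B_\bN(\bm)=\prod_{j=1}^kB(\bN^{(j)},\bm)$ and
$$
F_\bN(\bz)=\sum_{\bm\in\N^d}B_\bN(\bm)\,\bz^\bm,\qquad
G_{\bL,\bN}(\bz)=\sum_{\bm\in\N^d}H_{\bL\cdot\bm}\,B_\bN(\bm)\,\bz^\bm,
$$
where $H_n=1+\frac12+\dots+\frac1n$ and $H_0=0$. The associated
{\it mirror-type map} is
$$
q_{\bL,\bN}(\bz)=\exp\big(G_{\bL,\bN}(\bz)/F_\bN(\bz)\big).
$$

\begin{theo}\label{theo:main}
Let $d,k\ge1$, and let $\bN^{(1)},\dots,\bN^{(k)},\bL\in\N^d$ with
$\bL\le\bN^{(1)}$. Then
$$
q_{\bL,\bN}(\bz)\in\Z[[\bz]].
$$
More generally, $q_{\bL,\bN}(\bz)^{1/\mu}\in\Z[[\bz]]$ for every positive
integer $\mu$ that divides the integers $B_\bN(\bm)/B(\bL,\bm)$ for all
$\bm\ne\bnull$.
\end{theo}

The first assertion, which is the case $\mu=1$, is
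\cite[Theorem~2]{krmulti}. In Section~\ref{sec:outline} we deduce
Theorem~\ref{theo:main} from four lemmas, and these are proved in
Sections~\ref{sec:dd}--\ref{sec:key}.

\subsection{Consequences of Theorem~\ref{theo:main}}

(1) Let $\be_i$ be the $i$-th unit vector. The canonical coordinates of the
GKZ system satisfied by $F_\bN$ are
$$
q_{i,\bN}(\bz)=z_i\prod_{j=1}^k
\bigg(\frac{q_{\bN^{(j)},\bN}(\bz)}{q_{\be_i,\bN}(\bz)}\bigg)^{N_i^{(j)}},
\qquad i=1,\dots,d.
$$
The $j$-th factor is non-trivial only if $\be_i\le\bN^{(j)}$. Since the order
of the vectors $\bN^{(j)}$ is immaterial, Theorem~\ref{theo:main} then applies
to its numerator and its denominator, both of which have constant term $1$.
We recover the following case of a conjecture of Batyrev and van Straten
\cite{batstrat}.

\begin{coro}[{\cite[Corollary~1]{krmulti}}]
For all $\bN^{(1)},\dots,\bN^{(k)}\in\N^d$ and $1\le i\le d$, we have
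$q_{i,\bN}(\bz)\in z_i\Z[[\bz]]$.
\end{coro}

(2) One may always take $\mu=\prod_{j=2}^k\big(\min_iN_i^{(j)}\big)!$. Indeed,
$B(\bP,\bm)$ counts ordered set partitions with a prescribed list of block
sizes, in which $m_i$ is listed $P_i$ times. If $m_i>0$, the permutations of
these $P_i$ blocks act freely, so that $P_i!$ divides $B(\bP,\bm)$. A
refinement involving this number $\mu$ is announced in
\cite[Remarks~1(b)]{krmulti}.~(\footnote{It is printed there as divisibility
of $q_{\bL,\bN}$ by $\mu$. As the constant term is $1$, we take the statement
about roots to be the intended one.})

\section{Outline of the proof of Theorem~\ref{theo:main}}\label{sec:outline}

This section contains the whole argument, apart from the proofs of the four
lemmas. We abbreviate
$$
B(\bm)=B_\bN(\bm),\qquad h(\bm)=\frac{H_{\bL\cdot\bm}}{\mu},\qquad
F=F_\bN,\qquad G=\frac{G_{\bL,\bN}}{\mu}.
$$
The series $\exp(G/F)$ has rational coefficients, so it is enough to fix a
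prime $p$ and show that they lie in $\Z_p$. We start, as usual, from the
lemma of Dieudonn\'e and Dwork (cf.\ \cite[Lemmas~1 and~2]{krmulti}).

\begin{lem}\label{lem:dd}
If $T\in\Q_p[[\bz]]$ has no constant term and
$T(\bz^p)-pT(\bz)\in p\Z_p[[\bz]]$, then $\exp(T)\in\Z_p[[\bz]]$.
\end{lem}

We take $T=G/F$. As $F(\bz)F(\bz^p)$ is a unit of $\Z_p[[\bz]]$, it remains to
prove that
\begin{equation}\label{eq:goal}
F(\bz)G(\bz^p)-pF(\bz^p)G(\bz)\in p\Z_p[[\bz]].
\end{equation}

The next two lemmas describe how $B$ and $h$ change when a last digit
$\ba\in D_1$ is appended to $\bm\in\N^d$. They are variants of
\cite[Lemmas~7 and~9]{krmulti} and of \cite[Lemma~3]{krmulti}, respectively.
Put
\begin{equation}\label{eq:R}
R_\ba(\bm)=\frac{B(\ba+p\bm)}{B(\bm)} .
\end{equation}

\begin{lem}\label{lem:R}
For each $\ba\in D_1$, the function $R_\ba$ has values in $\Z_p$. For every
$s\ge0$, the residue of $R_\ba(\bm)$ modulo $p^{s+1}$ depends only on $\bm$
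modulo $p^s$.
\end{lem}

\begin{lem}\label{lem:h}
For all $\ba\in D_1$ and $\bm\in\N^d$, we have
$$
B(\ba+p\bm)\Big(h(\ba+p\bm)-\frac1p\,h(\bm)\Big)\in\Z_p .
$$
\end{lem}

By a {\it kernel} we mean a map $\varphi:\N^d\times\N^d\to\Z_p$ which is
\begin{itemize}
\item {\it skew-symmetric}: $\varphi(\bn,\bm)=-\varphi(\bm,\bn)$;
\item {\it Lipschitz}: for every $s\ge0$, the residue of $\varphi(\bm,\bn)$
modulo $p^s$ depends only on $\bm$ and $\bn$ modulo $p^s$.
\end{itemize}
Kernels will arise in the following way.
\begin{enumerate}
\item[$(*)$] {\it Let $\psi:\N^d\times\N^d\to\Z_p$ be skew-symmetric, and
suppose that, for every $s\ge0$, the residue of $\psi(\bm,\bn)$ modulo
$p^{s+1}$ depends only on $\bm$ and $\bn$ modulo $p^s$. Then $\psi/p$ is a
kernel.}
\end{enumerate}
Indeed, skew-symmetry gives $\psi(\bnull,\bnull)=0$ (also when $p=2$, since
$\Z_2$ has characteristic zero). The case $s=0$ thus shows that $\psi/p$ has
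values in $\Z_p$, and the two required properties are then clear.

The main step of the proof is the following lemma.

\begin{lem}\label{lem:key}
For every $\bK\in\N^d$ and every kernel $\varphi$, we have
$$
S(\bK,\varphi):=\sum_{\substack{\bm,\bn\in\N^d\\ \bm+\bn=\bK}}
B(\bm)B(\bn)\,h(\bm)\,\varphi(\bm,\bn)\in\Z_p .
$$
\end{lem}

We can now prove \eqref{eq:goal}. For $\ba\in D_1$ and $\bK\in\N^d$, the
coefficient of $\bz^{\ba+p\bK}$ in the series in \eqref{eq:goal} is
$$
C=\sum_{\bm+\bn=\bK}
\big(B(\ba+p\bn)B(\bm)h(\bm)-p\,B(\bn)B(\ba+p\bm)h(\ba+p\bm)\big).
$$
By Lemma~\ref{lem:h}, replacing $p\,h(\ba+p\bm)$ by $h(\bm)$ does not change
$C$ modulo $p\Z_p$. Hence
$$
C\equiv\sum_{\bm+\bn=\bK}B(\bm)B(\bn)h(\bm)\big(R_\ba(\bn)-R_\ba(\bm)\big)
=p\,S(\bK,\varphi)\mod p\Z_p,
$$
where $\varphi(\bm,\bn)=(R_\ba(\bn)-R_\ba(\bm))/p$. By Lemma~\ref{lem:R} and
$(*)$, this is a kernel. Lemma~\ref{lem:key} therefore gives $C\in p\Z_p$,
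which proves \eqref{eq:goal} and Theorem~\ref{theo:main}.

\section{Proof of Lemma~\ref{lem:dd}}\label{sec:dd}

We recall the classical argument. Put $q=\exp(T)$. Then
$q(\bz)^p=q(\bz^p)E(\bz)$, where
$$
E(\bz)=\exp\big(pT(\bz)-T(\bz^p)\big)\in1+p\Z_p[[\bz]],
$$
because $p^n/n!\in p\Z_p$ for $n\ge1$. Let $q_r$ be the homogeneous part of
$q$ of degree $r$, so that $q_0=1$. Let $r\ge1$, and assume by induction that
$Q=q_0+\dots+q_{r-1}$ lies in $\Z_p[\bz]$. Up to terms of degree greater than
$r$, the series $q(\bz)^p$ agrees with $Q(\bz)^p+pq_r(\bz)$, and $q(\bz^p)$
agrees with $Q(\bz^p)$. Thus $pq_r$ is the part of degree $r$ of
$Q(\bz^p)E(\bz)-Q(\bz)^p$. This series lies in $p\Z_p[[\bz]]$, since
$Q(\bz)^p\equiv Q(\bz^p)$ modulo $p$. Hence $q_r\in\Z_p[\bz]$.\qed

\section{Proof of Lemma~\ref{lem:R}}\label{sec:R}

Both assertions are preserved under products, so we may treat a single factor
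$B(\bP,\cdot)$ of $B$. Let $(x)_n=x(x+1)\cdots(x+n-1)$, with $(x)_0=1$, and
let $U(n)$ be the product of the integers in $[1,pn]$ that are prime to $p$.
For all $n,c\in\N$ we have $(pn+c)!=p^n\,n!\,U(n)\,(pn+1)_c$. Applying this to
each factorial in $B(\bP,\ba+p\bm)$, we find that the powers of $p$ cancel and
that
\begin{equation}\label{eq:product}
\frac{B(\bP,\ba+p\bm)}{B(\bP,\bm)}
=\frac{U(\bP\cdot\bm)}{\prod_{i=1}^dU(m_i)^{P_i}}\cdot
\frac{(p\,\bP\cdot\bm+1)_{\bP\cdot\ba}}
{\prod_{i=1}^d\big((pm_i+1)_{a_i}\big)^{P_i}} .
\end{equation}
Since $a_i<p$, both denominators on the right are prime to $p$. This proves
the first assertion.

For the second, it suffices to show that \eqref{eq:product} is unchanged
modulo $p^{s+1}$ when one component $m_i$ is increased by $p^s$. This is clear
for the second fraction on the right. As for the first, any $p^{s+1}$
consecutive integers represent each residue class modulo $p^{s+1}$ once, so
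that
$$
U(n+p^s)\equiv U(n)\,U(p^s)\mod p^{s+1}.
$$
Modulo $p^{s+1}$, its numerator and its denominator are therefore multiplied
by the same unit $U(p^s)^{P_i}$.\qed

\section{Proof of Lemma~\ref{lem:h}}\label{sec:h}

There is nothing to prove if $\ba+p\bm=\bnull$. Otherwise $B(\ba+p\bm)/\mu$ is
an integer multiple of $B(\bL,\ba+p\bm)$. By \eqref{eq:product} with
$\bP=\bL$, it is thus divisible in $\Z_p$ by
$(p\,\bL\cdot\bm+1)_{\bL\cdot\ba}$. Consequently it is divisible in $\Z_p$ by
every denominator on the right-hand side of
$$
H_{\bL\cdot(\ba+p\bm)}-\frac1p\,H_{\bL\cdot\bm}
=\sum_{\substack{1\le\ell\le p\,\bL\cdot\bm\\ p\,\nmid\,\ell}}\frac1\ell
+\sum_{\ell=1}^{\bL\cdot\ba}\frac1{p\,\bL\cdot\bm+\ell},
$$
and the lemma follows.\qed

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

We use induction on $|\bK|$, for all kernels at once. Since $h(\bnull)=0$, we
have $S(\bnull,\varphi)=0$. Let $\bK\ne\bnull$.

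In the sum $S(\bK,\varphi)$, write $\bm=\ba+p\bu$ and $\bn=\bb+p\bv$ with
$\ba,\bb\in D_1$ and $\bu,\bv\in\N^d$. By Lemma~\ref{lem:h}, we may replace
$h(\bm)$ by $h(\bu)/p$ without changing the sum modulo $\Z_p$. Moreover,
$B(\bm)B(\bn)=B(\bu)B(\bv)R_\ba(\bu)R_\bb(\bv)$. We group the terms according
to the values of $\bc=\ba+\bb\in\{0,\dots,2p-2\}^d$ and
$\bK'=\bu+\bv\in\N^d$, and obtain
\begin{equation}\label{eq:descent}
S(\bK,\varphi)\equiv
\sum_{\bc+p\bK'=\bK}\ \sum_{\bu+\bv=\bK'}
B(\bu)B(\bv)\,h(\bu)\,\frac{\psi_\bc(\bu,\bv)}p\mod\Z_p,
\end{equation}
where
$$
\psi_\bc(\bu,\bv)=\sum_{\substack{\ba,\bb\in D_1\\ \ba+\bb=\bc}}
R_\ba(\bu)\,R_\bb(\bv)\,\varphi(\ba+p\bu,\bb+p\bv)
\qquad(\bu,\bv\in\N^d).
$$
Exchanging $\ba$ and $\bb$ shows that $\psi_\bc$ is skew-symmetric. Each of
the three factors in its summand lies in $\Z_p$, and its residue modulo
$p^{s+1}$ depends only on $\bu$ and $\bv$ modulo $p^s$. For the first two
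factors this is Lemma~\ref{lem:R}, and for the third it is the Lipschitz
property of $\varphi$. By $(*)$, the function $\psi_\bc/p$ is a kernel.

The inner sum in \eqref{eq:descent} is therefore $S(\bK',\psi_\bc/p)$. As
$|\bK'|\le|\bK|/p<|\bK|$, it lies in $\Z_p$ by the induction hypothesis. This
proves the lemma, and the proof of Theorem~\ref{theo:main} is complete.\qed

\begin{Remark}
The individual terms of $S(\bK,\varphi)$ need not lie in $\Z_p$. For example,
take $d=1$, $B(m)=\binom{2m}m$, $h(m)=H_m$ and $\varphi(m,n)=m-n$, which is a
kernel for every $p$. Then
$S(4,\varphi)=-80+\frac{440}3+\frac{1750}3=650$.
\end{Remark}

\section{Proof of Theorem~\ref{theo:formal}}\label{sec:formal}

The argument is a condensed form of that of Dwork \cite[Theorem~1.1]{dwork},
as adapted in \cite[Section~7]{krmulti}. In terms of generating functions,
the inner induction of those proofs becomes a telescoping sum, and their
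argument by minimal counterexample becomes a division by a unit.

For $s\ge0$ and $\bn\in\N^d$, put
$$
f(\bz)=\sum_{\bk\in\N^d}A(\bk)\bz^\bk,\qquad
f_{s,\bn}(\bz)=\sum_{\bk\in p^s\bn+D_s}A(\bk)\bz^\bk,\qquad f_{-1,\bn}=0,
$$
and
$$
\Delta_{s,\bn}=f(\bz^p)f_{s,\bn}(\bz)-f(\bz)f_{s-1,\bn}(\bz^p).
$$
The sum in \eqref{eq:formal} vanishes if $\bK\notin\N^d$, and otherwise it is
the coefficient of $\bz^{\ba+p\bK}$ in $\Delta_{s+1,\bm}$. It is therefore
enough to prove that
\begin{equation}\label{eq:Delta}
\Delta_{s,\bn}\in p^sg(\bn)\Z_p[[\bz]]\qquad(s\ge0,\ \bn\in\N^d).
\end{equation}

\medskip
{\sc First step: a recurrence.}
Let $\delta_0(\bnull,\bn)=A(\bn)/A(\bnull)$. For $t\ge1$ and $\bu\in D_t$, let
\begin{equation}\label{eq:delta}
\delta_t(\bu,\bn)=\frac{A(\bu+p^t\bn)}{A(\bu)}
-\frac{A(\fl{\bu/p}+p^{t-1}\bn)}{A(\fl{\bu/p})}
\in p^t\,\frac{g(\bn)}{g(\bu)}\,\Z_p,
\end{equation}
where the membership is hypothesis $(iii)$. For $\bw\in D_s$, telescoping
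gives
$$
A(\bw+p^s\bn)=A(\bw)\sum_{t=0}^s\delta_t\big(\fl{\bw/p^{s-t}},\bn\big).
$$
We multiply by $\bz^{\bw+p^s\bn}$ and sum over $\bw\in D_s$, to get
$$
f_{s,\bn}(\bz)=\bz^{p^s\bn}\sum_{t=0}^s\sum_{\bu\in D_t}
\delta_t(\bu,\bn)\,f_{s-t,\bu}(\bz).
$$
For $s\ge1$, we also use this identity with $s-1$ and $\bz^p$ in place of $s$
and $\bz$. The prefactor is again $\bz^{p^s\bn}$, and the sum may be extended
to $t=s$ because $f_{-1,\bu}=0$. Combining the two identities yields
\begin{equation}\label{eq:rec}
\Delta_{s,\bn}=\bz^{p^s\bn}\sum_{t=0}^s\sum_{\bu\in D_t}
\delta_t(\bu,\bn)\,\Delta_{s-t,\bu}\qquad(s\ge1).
\end{equation}

\medskip
{\sc Second step: induction on $s$.}
For $s=0$ we have $\Delta_{0,\bn}=A(\bn)\bz^\bn f(\bz^p)$, and
\eqref{eq:Delta} follows from $(ii)$. Let $s\ge1$. By \eqref{eq:delta} and the
induction hypothesis, the terms of \eqref{eq:rec} with $t\ge1$ lie in
$p^sg(\bn)\Z_p[[\bz]]$. Hence
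\begin{equation}\label{eq:last}
\Delta_{s,\bn}\equiv\frac{A(\bn)}{A(\bnull)}\,\bz^{p^s\bn}\,\Delta_{s,\bnull}
\mod p^sg(\bn)\Z_p[[\bz]].
\end{equation}
Both sides are multiples of $\bz^{p^s\bn}$, so we may sum over all
$\bn\in\N^d$. The left-hand sides add up to
$f(\bz^p)f(\bz)-f(\bz)f(\bz^p)=0$, and we obtain
$$
\frac{f(\bz^{p^s})}{A(\bnull)}\,\Delta_{s,\bnull}\in p^s\Z_p[[\bz]].
$$
By $(i)$, the first factor is a unit of $\Z_p[[\bz]]$, so that
$\Delta_{s,\bnull}\in p^s\Z_p[[\bz]]$. Since
$A(\bn)/A(\bnull)\in g(\bn)\Z_p$ by $(i)$ and $(ii)$, the congruence
\eqref{eq:last} now gives \eqref{eq:Delta}.\qed

\end{document}
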